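\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\old}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Dw}{\mathbf{D_w}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\pa}[1]{{\mathrm{pa}(#1)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\abs}{abs}

\title{Exact conditions for posterior propriety under time-varying evolutionary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

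\begin{document}
\maketitle

\begin{abstract}
Molecular clocks whose rate varies through time rely on smoothing priors, and the most natural of these are improper.
Datta, Lemey and Suchard (2025) proved that one such prior, the intrinsic first-order Gaussian Markov random field, gives an improper posterior under their polyepoch clock model when the phylogeny is known.
We determine which priors give a proper posterior.
Under a moment condition, the likelihood lies within constant factors of a maximum of monomials indexed by the parsimonious histories of the alignment.
This yields a necessary and sufficient condition for every prior on the rates, whether the tree is known or not.
We evaluate the condition explicitly for Gaussian priors with arbitrary null space, linear constraints and hyperprior on the precision.
On a known tree, the data can support exactly $\nu-1$ flat directions, where $\nu$ is the largest number of paths between distinct sequences such that no two meet a common epoch.
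On an unknown tree with unrestricted node ages they support none: a symmetric prior on the log rates gives a proper posterior only if it is itself proper.
We also show that the intrinsic skygrid tree prior gives an improper posterior for every prior on the rates.
Finally, we find the exact range of priors on the mean rate that restore propriety to random-walk smoothing.
\end{abstract}

\section{Introduction}

Estimates of how fast a virus evolves often depend on the period over which its evolution is observed \citep{Aiewsakun2016}.
Several clock models therefore treat the rate as a function of calendar time.
The function may take a few values on prespecified epochs \citep{Bielejec2014} or follow a power law \citep{Membrebe2019}.
The polyepoch clock of \citet{Datta2025} gives it a separate value on each of many epochs, and the spline clock of \citet{Datta2026} expands its logarithm in B-splines.
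These last two models are regularized by Gaussian Markov random field (GMRF) priors \citep{RueHeld2005}.
Intrinsic GMRFs are appealing here because they penalize roughness without favoring any overall rate.
They are improper, however, and Markov chain Monte Carlo output need not reveal an improper posterior \citep{Hobert1996}.

The danger comes from saturation: when all branches become long, the likelihood tends to a positive constant.
\citet{Ferreira2008} point out that improper priors on the elapsed time of a Markov chain can give improper posteriors, and \citet{Drummond2002} work with bounded ranges for the rate and the root age.
The result closest to ours is in Appendix A of \citet{Datta2025}.
For a known time-calibrated tree and a fixed precision, they prove that the intrinsic first-order GMRF on the log rates gives an improper posterior, whether sequences are observed at every node or only at the tips.
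\citet{Datta2026} note the same obstruction for the spline clock.
Both papers then turn to a proper GMRF.
These results concern a single prior, and they give no condition under which an improper prior is safe.

Two older ideas help to supply such conditions.
The first is that parsimony governs the likelihood when branches are short \citep{Felsenstein1981,Fischer2010}.
In particular, \citet{Kelk2019} show that the likelihood vanishes to an order given by the parsimony score when all substitution probabilities shrink by a common factor, and \citet{Pachter2004} study the dominant monomials of phylogenetic likelihoods through Newton polytopes.
The second is that propriety in binomial regression and mixed models is governed by polyhedral cones \citep{Natarajan1995,ChenShao2001}.
In that setting \citet{RaoRoy2023} obtain sufficient conditions that include $a>p/2$, for $p$ flat coefficients and a Gamma hyperprior of shape $a$.
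A phylogenetic likelihood is a sum over latent histories, and it leads to a union of cones instead of a single one.

In this paper, we bound the likelihood above and below by the same parsimony expression, uniformly over all rates.
This gives a necessary and sufficient condition for propriety under an arbitrary prior (Theorem~\ref{thm:all}).
For Gaussian priors we reduce the condition to a sign condition on the null space and one moment of the precision (Theorem~\ref{thm:gauss}).
We then treat the joint posterior of the rates and the tree, where for broad classes of priors the data cannot repair any impropriety (Theorem~\ref{thm:joint}).
We apply these results to intrinsic random walks, to the proper GMRF and skygrid priors of \citet{Datta2025}, and to a prior that keeps random-walk smoothing and gives finite posterior moments.

\section{Methods}

Let $\F$ be a rooted binary tree with $N\ge2$ tips and node times satisfying $t_{\pa i}<t_i$, where $\pa i$ is the parent of node $i$.
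Branch $i$ ends at node $i$, for $i=1,\dots,2N-2$.
The total duration of the tree is $T=\sum_i(t_i-t_{\pa i})$.
A rate function $f>0$ gives branch $i$ the length $b_i=\int_{t_{\pa i}}^{t_i}f(t)\,dt$.
In the polyepoch clock, a fixed grid cuts time into $M+1$ epochs, numbered backward from the present, and $f=\theta_m=e^{\zeta_m}$ on epoch $m$.
Thus
\[
b_i=\sum_{m=1}^{M+1}\omega_{im}\theta_m ,
\]
where $\omega_{im}$ is the time that branch $i$ spends in epoch $m$.
The branch \emph{meets} the epoch if $\omega_{im}>0$.

The $C$ sites evolve independently on $S\ge2$ states, and site $c$ has transition matrix $\exp(\gamma_cb_i\Q)$ on branch $i$.
The generator $\Q$ is irreducible but need not be reversible or diagonalizable.
Root states follow its stationary distribution $\pi$, and $\sum_x\pi_x|Q_{xx}|=1$, so that lengths are expected numbers of substitutions.
The set of \emph{allowed} substitutions, those with $Q_{xy}>0$, is fixed.
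Given a parameter $\alpha$, the site rates $\gamma_c\ge0$ are independent and identically distributed with mean one.
We put $q=\max_x|Q_{xx}|$ and $\gamma_+=\sum_c\gamma_c$.
The data $\mathbf Y$ specify a nonempty set $Y_{ic}$ of states for each node $i$ and site $c$.
This set is a singleton for an observed character and the whole state space for a gap or a latent node.
The likelihood is the probability that every state lies in its set.

A \emph{history} on $\F$ consists of a root state for each site and finitely many allowed substitutions, placed inside branches and off the grid, such that the resulting node states agree with the data.
Histories exist because $\Q$ is irreducible.
Summing over sites, a history has a vector $n=(n_i)$ of substitution counts per branch and a vector $k=(k_m)$ of counts per epoch.
Let $\mathcal N(\F)$ be the set of coordinatewise minimal vectors $n$.
If a site revisits a state along a branch, we can delete the loop.
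Hence minimal count vectors of either kind have total at most
\[
D=C(2N-2)(S-1).
\]

A \emph{conflict} is a set of nodes whose sets $Y_{ic}$ have empty intersection at some site $c$.
Its \emph{window} is the set of epochs met by the subtree that spans it, and is a nonempty interval of epoch numbers.
For unambiguous data it is enough to consider pairs of distinct sequences.
The window of a pair runs from its most recent common ancestor to its later member.

\subsection{Bayesian Inference}

Throughout, $(\Q,\alpha)$ has a proper prior and is independent of the other parameters.
We write $L(\bth,\F)\in(0,1]$ for the likelihood averaged over this prior.
Other priors are nonzero $\sigma$-finite measures.
We integrate out their hyperparameters when convenient, allowing the resulting densities to be infinite.
The posterior is proper when the integral $Z$ of $L$ against the prior is finite.
Unless stated otherwise, the rate prior $\Pi$ and the tree prior $\Gamma$ are independent.
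A known tree corresponds to a point mass $\Gamma$.

Suppose that $\Gamma$ is a probability measure, and put $\bar L(\bth)=\int L(\bth,\F)\,\Gamma(d\F)$.
The \emph{type} of a tree records its topology and which branches meet which epochs.
There are finitely many types, and the possible count vectors depend only on the type.
Let $\K$ be the finite set of minimal vectors $k$ among all histories on types of positive prior probability.
With $|k|=\sum_mk_m$, put
\[
K=\min_{k\in\K}|k|,\qquad K^*=\max_{k\in\K}|k|.
\]
Then $K$ is the parsimony score of the alignment, minimized over the topologies that the prior supports.
A set $J$ of epochs is \emph{sufficient} if it contains the support of some $k\in\K$.
In words, the data can be explained by substitutions in the epochs of $J$ alone.

We consider Gaussian priors of the general form
\begin{equation}\label{eq:gauss}
\bz=\mu+v+\tau^{-1/2}u .
\end{equation}
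Here $V$ and $U$ are subspaces of $\R^{M+1}$ of dimensions $p$ and $r$ with $V\cap U=\{0\}$.
The vector $v$ has Lebesgue measure on $V$ as its prior, $u$ is a centered nondegenerate Gaussian on $U$, $\mu$ has a proper prior, and $\tau$ has an arbitrary hyperprior $H$.
These four components are independent.
A GMRF with density proportional to $\tau^{r/2}\exp(-\tau\bz'\mathbf R\bz/2)$, where $\mathbf R$ has rank $r$, is the case $V=\ker\mathbf R$, $U=V^\perp$ and $\mu=0$.
A smaller $V\oplus U$ imposes linear constraints, and $\mu$ can carry an intercept.

We write $\wedge$ and $\vee$ for minimum and maximum, and use $0^0=1$.
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants, which may depend on the data, the grid and the priors.

\section{Results}

\subsection{Propriety Criteria}

Our first result identifies the likelihood up to constant factors.
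The proofs for this subsection are in Appendices~\ref{app:lik}--\ref{app:joint}.

\begin{theorem}\label{thm:all}
\textup{(a)} If $\E(q\gamma_+)^D<\infty$, then, uniformly in the tree and the rates,
\begin{equation}\label{eq:branch}
L(\bth,\F)\asymp\max_{n\in\mathcal N(\F)}\prod_{i=1}^{2N-2}(1\wedge b_i)^{n_i}.
\end{equation}
Hence an arbitrary joint prior on $(\bth,\F)$ gives a proper posterior if and only if it integrates the right side.
The same holds for any other model of the branch lengths.

\textup{(b)} If $\Gamma$ is a probability measure and $\E(q\gamma_+T)^{K^*}<\infty$, then, uniformly in the rates,
\begin{equation}\label{eq:epoch}
\bar L(\bth)\asymp\max_{k\in\K}\prod_{m=1}^{M+1}(1\wedge\theta_m)^{k_m}.
\end{equation}
Hence an arbitrary prior $\Pi$ gives a proper posterior if and only if
\[
\int\prod_{m=1}^{M+1}(1\wedge\theta_m)^{k_m}\,\Pi(d\bth)<\infty\qquad\text{for every }k\in\K .
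\]
The lower bounds in \eqref{eq:branch} and \eqref{eq:epoch} hold without the moment conditions.
\end{theorem}

The product $q\gamma_+$ is bounded when the stationary frequencies are fixed and the site rates follow a discretized Gamma distribution, because $q\le1/\pi_{\min}$.
Unknown frequencies are also covered when the alignment has enough conserved sites.
Call site $c$ \emph{constant at $x$} if $x\in Y_{ic}$ for all $i$ and $Y_{ic}=\{x\}$ for some $i$.
If for every state $x$ at least $K^*$ sites are constant at $x$, then $q$ may be dropped from the moment condition in (b).

For Gaussian priors the criterion becomes explicit, and every proper prior on $(\Q,\alpha)$ is allowed.
For a sufficient set $J$, define
\[
\cone_J=\{x\in V\oplus U: x_m\ge0\text{ for all }m\in J\},
\]
and let $d$ be the largest dimension of these cones.

\begin{theorem}\label{thm:gauss}
Let the rates have the prior \eqref{eq:gauss}, and let $\Gamma$ be a probability measure.
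Assume that $\|\mu\|+\log(1\vee T)$ has a finite moment of order $\kappa=p\vee(p+r-d)$.
Then the posterior is proper if and only if
\begin{enumerate}
\item[\textup{(i)}] no nonzero $v\in V$ is nonnegative on a sufficient set of epochs, and
\item[\textup{(ii)}] $\displaystyle\int(1\vee\tau^{-1/2})^{d-r}\,H(d\tau)<\infty$.
\end{enumerate}
Both conditions are necessary without the moment assumption.
\end{theorem}

If there are no linear constraints, so that $V\oplus U=\R^{M+1}$, then $d=M+1$ and $d-r=\kappa=p$.
Appendix~\ref{app:sharp} shows that neither the order $p$ here nor the order $K^*$ in Theorem~\ref{thm:all}(b) can be lowered in general.
On a known tree, condition (i) can be read from the windows.

\begin{corollary}\label{cor:known}
Let the tree be known, let $V\oplus U=\R^{M+1}$ with $\mu$ fixed, and let $H(d\tau)=\tau^{a-1}e^{-b\tau}d\tau$ with $b>0$.
The posterior is proper if and only if $a>p/2$ and every nonzero $v\in V$ is strictly negative throughout some window.
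Moreover, let $\nu$ be the largest number of pairwise disjoint windows, and suppose that $\nu\ge1$.
Then some prior of this form with $p$ flat directions gives a proper posterior if and only if $p\le\nu-1$.
\end{corollary}

An unknown tree removes this support, because the tree can move all of its internal nodes far into the past.
The next result makes this precise for any clock of the form
\begin{equation}\label{eq:basis}
\log f(t)=\sum_m\zeta_mB_m(t),
\end{equation}
with finitely many locally bounded measurable functions $B_m$.
This includes the polyepoch and spline clocks.

Call a prior on a Euclidean space \emph{symmetric} if it is invariant under reflection through some point.
Call it \emph{sign-dominated} if it has a density with $\varphi(\abs z)\ge\varphi(z)$ for all $z$, where $\abs$ takes absolute values of the coordinates.
A centered GMRF, intrinsic or not, is symmetric.
It is sign-dominated if the off-diagonal entries of its precision matrix are nonpositive.
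Both properties of centered priors survive mixing over arbitrary hyperpriors, including local scales on the increments.

For fixed sampling times, let $t_-$ be the earliest one, and let $\old$ be the set of trees whose internal nodes all precede $t_--1$.
By a \emph{grid coalescent} we mean a coalescent tree prior whose population size is piecewise constant on a fixed finite grid, with a sign-dominated prior on the log sizes.

\begin{theorem}\label{thm:joint}
Under \eqref{eq:basis}, the posterior is proper if and only if the priors on $\bz$ and on $\F$ both have finite mass, in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] Only the tips carry data, the prior on $\bz$ is symmetric, and $\Gamma$ is either a grid coalescent or a probability measure with $\Gamma(\old)>0$.
\item[\textup{(b)}] All $B_m$ are nonnegative, the prior on $\bz$ is sign-dominated, and $\Gamma$ is any probability measure.
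\end{enumerate}
If only the tips carry data and $\Gamma$ is a grid coalescent of infinite mass, then the posterior is improper for every prior on $\bz$.
\end{theorem}

\subsection{Exemplars}

\subsubsection{Intrinsic Random Walks}

The null space of an intrinsic random walk of any order contains $\mathbf 1=(1,\dots,1)'$, so condition (i) fails.
The posterior is therefore improper for every hyperprior and every proper tree prior.
The first-order walk with fixed $\tau$ on a known tree is the case treated in Theorem A.2 and Corollary A.3 of \citet{Datta2025}.

Other improper priors do work.
Take a second-order random walk on the epoch numbers, with $M\ge2$, constrain it to sum to zero, and add an intercept with a normal prior.
Then $V$ is spanned by the linear trend $v_m=m-(M+2)/2$, and $r=M-1$.
Suppose that the tree is known and that its root is more recent than the oldest epoch.
The other $M$ epochs then form a sufficient set, so $d=M$.
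By Theorem~\ref{thm:gauss} and Lemma~\ref{lem:windows}, a Gamma$(a,b)$ hyperprior gives a proper posterior exactly when $a>1/2$ and there is a window strictly on each side of $(M+2)/2$.

\subsubsection{The Proper GMRF and the Skygrid}

Let $M\ge1$, let $\W$ be a weighted adjacency matrix of the path of epochs, and let $\Dw$ be the diagonal matrix of its row sums.
\citet{Datta2025} write their replacement for the intrinsic prior as
\begin{equation}\label{eq:car}
\mathrm P(\bz\mid\tau,\rho)\propto\tau^{M/2}\exp\{-\tfrac{\tau}{2}\bz'(\Dw-\rho\W)\bz\},
\end{equation}
with $\tau\sim\mathrm{Gamma}(a,b)$ and $a=b=0.001$.
Give $\rho$ any proper prior on $[0,1]$.
The marginal prior of $\bz$ is sign-dominated, so Theorem~\ref{thm:joint}(b) applies for every proper tree prior.
If the right side of \eqref{eq:car} is used as written, the prior mass is a constant times
\[
\E\{\det(\Dw-\rho\W)^{-1/2}\}\int_0^\infty\tau^{a-3/2}e^{-b\tau}\,d\tau .
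\]
The eigenvalues of $\Dw^{-1}\W$ lie in $[-1,1]$ and $1$ is simple, so the determinant is $\asymp1-\rho$.
The posterior is thus proper if and only if $a>1/2$ and $\E(1-\rho)^{-1/2}<\infty$, which excludes $a=0.001$.

With the full normalizing factor $\tau^{(M+1)/2}\det(\Dw-\rho\W)^{1/2}$, the posterior is proper for all $a>0$ and all proper priors on $0\le\rho<1$.
Even then, no rate has a posterior moment of any order $s>0$.
Indeed, multiplying the prior by $\theta_m^s=e^{s\zeta_m}$ preserves sign-domination, and the product has infinite mass because $\zeta_m$ given $\rho$ has a scaled Student $t$ distribution.

The skygrid of \citet{Gill2013} puts an intrinsic first-order GMRF on the log population sizes.
It is a grid coalescent of infinite mass.
By the last assertion of Theorem~\ref{thm:joint}, the joint posterior under this tree prior is improper however the rate prior is chosen.
A proper GMRF on the rates therefore does not suffice.
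These conclusions concern the models as printed.
We have not examined their implementations, which may use other normalizations or bound some parameters.

\subsubsection{A Prior on the Mean Rate}

One remedy separates overall size from shape, as \citet{Rannala2012} do for branch lengths.
The increments $\zeta_{m+1}-\zeta_m$ and the arithmetic mean $\bar\theta$ of the rates together determine $\bth$.
Give the increments any proper joint distribution, such as that of the first-order walk with a Gamma hyperprior.
Independently, give $\bar\theta$ an arbitrary prior $h$.

\begin{corollary}\label{cor:mean}
Under the hypotheses of Theorem~\ref{thm:all}\textup{(b)}, for every $s\ge0$ and every epoch $m$,
\[
\int\theta_m^s\,\bar L(\bth)\,\Pi(d\bth)<\infty
\quad\Longleftrightarrow\quad
\int_0^\infty x^s(1\wedge x)^K\,h(dx)<\infty .
\]
\end{corollary}

\begin{proof}
Every rate is at most $(M+1)\bar\theta$ and every $k\in\K$ has $|k|\ge K$.
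Hence \eqref{eq:epoch} gives $\theta_m^s\bar L\lesssim\bar\theta^s(1\wedge\bar\theta)^K$.
On a bounded set of increments of positive probability, all rates are $\asymp\bar\theta$.
There a vector $k\in\K$ with $|k|=K$ gives the reverse bound.
\end{proof}

For example, let $h(dx)=x^{\beta-1}e^{-\lambda x}dx$.
If $\lambda>0$, the posterior is proper exactly when $\beta>-K$, and the rates then have all positive moments.
If $\lambda=0$, it is proper exactly when $-K<\beta<0$.
In particular, the scale-free prior $x^{-3/2}dx$ works for every alignment that contains a conflict.

\section{Discussion}

Up to constant factors, a phylogenetic likelihood depends on the rates only through the smallest collections of substitutions that explain the alignment.
It penalizes rates that are too small to produce such a collection, and it never vanishes at large rates.
This asymmetry accounts for the impropriety found by \citet{Datta2025} and decides the question for other priors as well.
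A flat direction is harmless only if moving along it, either way, suppresses the substitutions needed in some window.
A known tree with serial samples can provide such windows, but an unknown tree with unrestricted node ages cannot.

In practice, the results favor a prior on the mean rate combined with a proper tree prior.
They do not show that published estimates are numerically affected, since the likelihood at saturation can be so small that a sampler never reaches that region.
The combinatorics in Theorem~\ref{thm:all} also cannot be avoided.
For an integer $j\ge0$, the prior $h(dx)=x^{-j-3/2}dx$ gives an improper posterior exactly when $K\le j$.
When all topologies are supported, deciding this is the NP-complete maximum parsimony problem \citep{Foulds1982}.

Two cases remain less explicit.
When the moment conditions of Theorem~\ref{thm:all} fail, the upper bounds can depend on the tails of the other priors, and we have no general formula for them.
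For spline clocks on a known tree, a flat direction may reach zero at isolated times, and the likelihood may then decay only polynomially along it.
The test \eqref{eq:branch} still applies there, but we have not reduced it to a sign condition.

\appendix

\section{Bounds on the polyepoch clock model likelihood}\label{app:lik}

We start from a single branch, pass to a complete history, and then average over trees.
We repeatedly use, for $x,y\ge0$,
\begin{equation}\label{eq:min}
(1\wedge x)(1\wedge y)\le1\wedge xy\le(1\vee x)(1\wedge y).
\end{equation}

\begin{lemma}\label{lem:lower}
There is $c_0>0$ such that $L\ge c_0\prod_i(1\wedge b_i)^{n_i}$ for every tree, all branch lengths, and every history with branch counts $n$.
\end{lemma}

\begin{proof}
Fix $\Q$.
The matrix $\mathbf A=\mathbf I+\Q/q$ is stochastic, and
\begin{equation}\label{eq:unif}
\exp(\ell\Q)=\sum_{j\ge0}e^{-q\ell}\frac{(q\ell)^j}{j!}\mathbf A^j .
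\end{equation}
Let $\delta=\delta(x,y)\ge0$ be the least number of allowed substitutions leading from $x$ to $y$.
Then $(\mathbf A^\delta)_{xy}>0$, so
\[
c(\Q)=\min_{x,y}\frac{e^{-q}q^\delta(\mathbf A^\delta)_{xy}}{\delta!}>0 .
\]
For $\ell\le1$, the term $j=\delta$ gives $\exp(\ell\Q)_{xy}\ge c(\Q)\ell^\delta$.
For $\ell>1$, each entry of $\exp(\ell\Q)=\exp\{(\ell-1)\Q\}\exp(\Q)$ is an average of entries of $\exp(\Q)$, and so is at least $c(\Q)$.
Thus $\exp(\ell\Q)_{xy}\ge c(\Q)(1\wedge\ell)^{\delta(x,y)}$ for all $\ell\ge0$.

It suffices to treat a history with minimal $n$, which has at most $D$ substitutions.
Condition on $\Q$ and the site rates.
By the last bound and \eqref{eq:min}, the probability that all nodes take the states prescribed by this history is at least
\[
\bigl\{\pi_{\min}\,c(\Q)^{2N-2}\bigr\}^C\prod_c(1\wedge\gamma_c)^D\prod_i(1\wedge b_i)^{n_i}.
\]
These states agree with the data, so the conditional likelihood is at least as large.
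Let $c_0$ be the expectation of the factor that precedes the last product.
It is positive because, given $\alpha$, the site rates are independent with mean one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lem:lower} is the lower bound in \eqref{eq:branch}.
For the lower bound in \eqref{eq:epoch}, fix $k\in\K$.
Choose a type of positive probability and a history on it with epoch counts $k$.
Let $k_{im}$ count its substitutions on branch $i$ in epoch $m$.
Every tree of this type has a history with the same array $(k_{im})$.
Since $1\wedge b_i\ge(1\wedge\omega_{im})(1\wedge\theta_m)$ for each $m$, Lemma~\ref{lem:lower} gives
\[
\bar L(\bth)\ge c_0\,\E\Bigl[\mathbf 1\{\F\text{ has this type}\}\prod_{i,m}(1\wedge\omega_{im})^{k_{im}}\Bigr]\prod_m(1\wedge\theta_m)^{k_m}.
\]
The expectation is positive because $k_{im}>0$ implies $\omega_{im}>0$.

For the upper bounds, condition on $\Q$, $\F$ and the site rates.
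By \eqref{eq:unif}, we may generate site $c$ by placing Poisson points on the tree, at intensity $q\gamma_c$ per unit of length, and taking one step of $\mathbf A$ at each point.
Every substitution occurs at one of these points.
Partition the tree into pieces of lengths $\ell_j$.
Summed over sites, the numbers of points in the pieces are independent Poisson variables with means $q\gamma_+\ell_j$.
A realization that agrees with the data is almost surely a history, so these numbers dominate some minimal count vector.
A Poisson variable of mean $\lambda$ is at least $j$ with probability at most $(1\wedge\lambda)^j$.

Take the pieces to be the branches.
A union bound and \eqref{eq:min} show that the conditional likelihood is at most
\[
(1\vee q\gamma_+)^D\sum_{n\in\mathcal N(\F)}\prod_i(1\wedge b_i)^{n_i}.
\]
The number of terms is bounded uniformly in $\F$, so taking expectations proves \eqref{eq:branch}.
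Next take the pieces to be the parts of the tree in each epoch, so that $\ell_m\le T\theta_m$.
For $\Gamma$-almost every tree, the conditional likelihood is at most
\begin{equation}\label{eq:upper}
(1\vee q\gamma_+T)^{K^*}\sum_{k\in\K}\prod_m(1\wedge\theta_m)^{k_m}.
\end{equation}
Taking expectations proves \eqref{eq:epoch}.
The two criteria follow by integration.

Finally, suppose that at least $K^*$ sites are constant at each state.
By stationarity, a site constant at $x$ has conditional likelihood at most $\pi_x$.
The constant sites therefore contribute a factor of at most $\pi_{\min}^{K^*}$.
They need no substitutions, so deleting them leaves $\K$ unchanged, and \eqref{eq:upper} bounds the contribution of the other sites.
Since $\pi_{\min}(1\vee q\gamma_+T)\le1\vee\gamma_+T$, the condition $\E(\gamma_+T)^{K^*}<\infty$ suffices.
\end{proof}

The next bound is weaker than \eqref{eq:upper}, but it does not involve $\Q$ or the site rates.

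\begin{lemma}\label{lem:first}
Let $\Gamma$ be a probability measure, and put $g(\bth)=\max_J\min_{m\in J}\theta_m$, where $J$ ranges over the sufficient sets and $\min\emptyset=\infty$.
Then $L(\bth,\F)\le1\wedge CTg(\bth)$ for $\Gamma$-almost every $\F$ and all $\bth$.
\end{lemma}

\begin{proof}
We may assume that $g=g(\bth)$ is finite.
By the definition of $g$, the set $\{m:\theta_m>g\}$ is not sufficient.
On a type of positive probability, every history therefore has a substitution in an epoch with $\theta_m\le g$.
By stationarity and the normalizations of $\Q$ and $\gamma_c$, the expected number of substitutions in those epochs is
\[
C\sum_{m:\theta_m\le g}\sum_i\omega_{im}\theta_m\le CTg .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:windows}
On a known tree, a set $J$ of epochs is sufficient if and only if it intersects every window.
Hence condition \textup{(i)} of Theorem~\ref{thm:gauss} holds if and only if every nonzero $v\in V$ is strictly negative throughout some window.
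\end{lemma}

\begin{proof}
Every history has a substitution on the subtree spanning each conflict, so a sufficient set intersects every window.
Conversely, suppose that $J$ intersects every window, and delete all branches that meet an epoch of $J$.
The nodes of a remaining component do not form a conflict, since its window would miss $J$.
At each site we can therefore give all nodes of a component one state that agrees with their data.
By irreducibility, the states at the ends of each deleted branch can be joined by substitutions within an epoch of $J$.
Thus $J$ is sufficient.
For the last assertion, apply this to $J=\{m:v_m\ge0\}$.
\end{proof}

\section{Integrability of the posterior under Gaussian priors}\label{app:gauss}

We compare the normalizing constant with the prior mass of neighborhoods of the cones $\cone_J$.
Put $\X=V\oplus U$ and $\sigma=\tau^{-1/2}$, and let $P$ project $\X$ onto $U$ along $V$.
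The prior $\Pi_\sigma$ of $x=v+\sigma u$ has a density on $\X$ equal to a constant times
\begin{equation}\label{eq:dens}
\sigma^{-r}\exp\{-\|Px\|_*^2/(2\sigma^2)\},
\end{equation}
where $\|\cdot\|_*$ is a Euclidean norm on $U$.
For a closed convex cone $\cone\subseteq\X$, let
\[
\tube(\cone,\ell)=\{x\in\X:\dist(x,\cone)\le\ell\}.
\]

\begin{lemma}\label{lem:tube}
Let $\cone$ have dimension $\delta\le d$.
If $\cone\cap V\ne\{0\}$, then $\Pi_\sigma\{\tube(\cone,1)\}=\infty$ for every $\sigma$.
Otherwise, uniformly in $\sigma>0$ and $\ell\ge1$,
\[
\Pi_\sigma\{\tube(\cone,1)\}\gtrsim(1\vee\sigma)^{\delta-r},
\qquad
\Pi_\sigma\{\tube(\cone,\ell)\}\lesssim\ell^{\kappa}(1\vee\sigma)^{d-r}.
\]
\end{lemma}

\begin{proof}
Suppose that $\cone\cap V$ contains a ray.
The points of $V$ within distance $1/2$ of the ray form a set of infinite measure, and $\|\sigma u\|\le1/2$ has positive probability.
This proves the first assertion.
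Assume from now on that $\cone\cap V=\{0\}$.

For the lower bound with $\sigma\le1$, restrict to $\|v\|\le1/2$ and $\|u\|\le1/2$.
For $\sigma>1$, consider the points $y+y'$, where $y\in\cone$ has $\|y\|\le\sigma$ and $y'\in\X$ is orthogonal to $\cone$ with $\|y'\|\le1$.
They lie in $\tube(\cone,1)$ and fill a volume $\asymp\sigma^\delta$.
Their norms are at most $2\sigma$, so \eqref{eq:dens} is $\gtrsim\sigma^{-r}$ there.

For the upper bound, $P$ does not vanish on the unit vectors of $\cone$, so compactness gives $\|y\|\lesssim\|Py\|$ on $\cone$.
Comparing $x$ with its nearest point in $\cone$ yields
\begin{equation}\label{eq:coercive}
\|x\|\lesssim\ell+\|Px\|\qquad\text{for }x\in\tube(\cone,\ell).
\end{equation}
Suppose first that $\sigma\le\ell$.
By \eqref{eq:coercive}, $v=x-Px$ lies in a ball of radius $\lesssim\ell(1+\|u\|)$.
Integrating over $v$ and then over $u$ bounds the mass by a constant times $\ell^p$.
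Since $1\le1\vee\sigma\le\ell$, we have $\ell^p\le\ell^\kappa(1\vee\sigma)^{d-r}$ for either sign of $d-r$.

Now suppose that $\sigma>\ell$.
On $\tube(\cone,\ell)$, inequality \eqref{eq:coercive} gives $\|x\|/\sigma\lesssim1+\|Px\|_*^2/\sigma^2$.
Hence \eqref{eq:dens} is $\lesssim\sigma^{-r}e^{-c_1\|x\|/\sigma}$ there, for a constant $c_1>0$.
Write $x=y+y'$ with $y$ in the span of $\cone$ and $y'$ orthogonal to it.
Then $\|x\|\ge\|y\|$ and $\|y'\|\le\ell$.
Integrating over $y$ and $y'$ bounds the mass by a constant times
\[
\sigma^{\delta-r}\ell^{p+r-\delta}\le\sigma^{d-r}\ell^{p+r-d}\le\sigma^{d-r}\ell^\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put
\[
z(\sigma)=\int\E\,\bar L(e^{\mu+x})\,\Pi_\sigma(dx),
\]
where the exponential acts on coordinates and the expectation is over $\mu$.
Then $Z=\int z(\tau^{-1/2})\,H(d\tau)$.

Let $J$ be sufficient.
If $x\in\tube(\cone_J,1)$, then $x_m\ge-1$ for $m\in J$.
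Restrict $\mu$ to a bounded set of positive probability, and use the lower bound in \eqref{eq:epoch} with a vector $k$ supported in $J$.
This gives $z(\sigma)\gtrsim\Pi_\sigma\{\tube(\cone_J,1)\}$.
By Lemma~\ref{lem:tube}, $z$ is identically infinite if (i) fails.
If (i) holds, a cone of dimension $d$ gives $z(\sigma)\gtrsim(1\vee\sigma)^{d-r}$.
Thus (i) and (ii) are necessary.

For sufficiency we use the theorem of \citet{Hoffman1952}: in a Euclidean space, the distance from a point to the nonempty solution set of a fixed finite system of linear inequalities is at most a constant times the largest violation at that point.
Applied in $\X$ to each of the finitely many cones, it gives $\varepsilon\in(0,1]$ such that
\[
\min_{m\in J}x_m\le-\varepsilon\dist(x,\cone_J)\qquad\text{for all sufficient }J\text{ and all }x\in\X\setminus\cone_J .
\]
Put $G=1+\|\mu\|+\log(1\vee CT)$.
Lemma~\ref{lem:first} then gives, almost surely and for all $x\in\X$,
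\[
L(e^{\mu+x},\F)\le\sum_J\bigl[1\wedge\exp\{G-\varepsilon\dist(x,\cone_J)\}\bigr].
\]
Let $\xi$ be an independent standard exponential variable, and put $\ell=(G+\xi)/\varepsilon\ge1$.
Given $G$, the term for $J$ equals the probability that $x\in\tube(\cone_J,\ell)$.
Under (i), Tonelli's theorem and Lemma~\ref{lem:tube} yield
\[
z(\sigma)\le\sum_J\E\,\Pi_\sigma\{\tube(\cone_J,\ell)\}\lesssim\E(\ell^\kappa)\,(1\vee\sigma)^{d-r}.
\]
The moment assumption makes $\E(\ell^\kappa)$ finite, so (ii) implies $Z<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:known}]
Each $\cone_J$ contains the positive orthant, so $d-r=p$, and (ii) becomes $a>p/2$.
Lemma~\ref{lem:windows} translates (i).

To bound $p$, choose a window with the smallest right endpoint, put that endpoint in $J$, discard all windows that contain it, and repeat.
The chosen windows are pairwise disjoint, so $|J|\le\nu$.
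The set $J$ intersects every window and is therefore sufficient.
If $p\ge\nu$, the restriction map $V\to\R^J$ either has a nonzero kernel or is onto.
In both cases some nonzero $v\in V$ is nonnegative on $J$, and (i) fails.

Conversely, take disjoint windows $I_1,\dots,I_\nu$.
The vectors $\sum_js_j\mathbf 1_{I_j}$ with $\sum_js_j=0$ form a space of dimension $\nu-1$.
Each nonzero member has some $s_j<0$ and so is strictly negative on $I_j$.
Every subspace of this space satisfies (i), and we may take any $a>p/2$.
\end{proof}

\section{Integrability of the joint posterior of the rates and the tree}\label{app:joint}

Here we find sets on which the likelihood is bounded below and which carry a fixed fraction of the prior mass.
We regard $\Pi$ as a measure on $\bz$, and write $|\Pi|$ and $|\Gamma|$ for total masses.

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Since $L\le1$, we have $Z\le|\Pi||\Gamma|$, which proves sufficiency.
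For necessity, note that reflecting coordinates shows that the positive orthant carries at least a fraction $2^{-j}$ of the mass of any sign-dominated prior on $\R^j$.

In case (b), if all $\zeta_m\ge0$, then $f\ge1$ and $b_i\ge t_i-t_{\pa i}$.
On this orthant, Lemma~\ref{lem:lower} gives
\[
\bar L\ge c_0\,\E\prod_i\{1\wedge(t_i-t_{\pa i})\}^D>0 .
\]
Hence $Z\gtrsim|\Pi|$.

Now suppose that only the tips carry data, and put $I(\bz)=\int_{t_--1}^{t_-}f(t)\,dt>0$.
On a tree in $\old$, every branch ending at a tip has length at least $I(\bz)$.
There is a history that gives all internal nodes the same state and uses at most $D$ substitutions, all on these branches.
By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:old}
Z\ge c_0\,\Gamma(\old)\int\{1\wedge I(\bz)\}^D\,\Pi(d\bz).
\end{equation}

Let $\Gamma$ be a grid coalescent, and let $t_+$ be the latest sampling time.
When all log population sizes are nonnegative, the coalescence intensity never exceeds $\binom N2$.
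The conditional probability of $\old$ is then at least $\exp\{-\binom N2(t_+-t_-+1)\}$, and hence $\Gamma(\old)\gtrsim|\Gamma|$.
The integral in \eqref{eq:old} is positive for every $\Pi$, so $|\Gamma|=\infty$ implies $Z=\infty$.
This proves the last assertion of the theorem.

Finally, let $\Pi$ be symmetric about $\bz_0$.
By \eqref{eq:basis} and the Cauchy--Schwarz inequality,
\[
I(\bz)\,I(2\bz_0-\bz)\ge I(\bz_0)^2 .
\]
The set $\{\bz:I(\bz)\ge I(\bz_0)\}$ and its reflection therefore cover the whole space, and each has mass at least $|\Pi|/2$.
Now \eqref{eq:old} gives $Z\gtrsim|\Pi|\,\Gamma(\old)$.
For both kinds of tree prior in (a), this is $\gtrsim|\Pi||\Gamma|$.
\end{proof}

\section{Sharpness of the moment conditions}\label{app:sharp}

In both examples $\Q$ is fixed, all substitutions are allowed, and $\gamma_c=1$.

For Theorem~\ref{thm:all}(b), take a single epoch and two tips sampled at the same time that differ at $K\ge1$ sites.
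Then $K^*=K$ and $b_1=b_2=\theta T/2$.
By \eqref{eq:branch},
\[
\theta^{-K}\bar L(\theta)\asymp\E(\theta^{-1}\wedge T)^K ,
\]
and the right side increases to $\E T^K$ as $\theta\downarrow0$.
Thus \eqref{eq:epoch} holds if and only if $\E T^{K^*}<\infty$.

For Theorem~\ref{thm:gauss}, take $M=p\ge1$, one site, and $p+1$ pairs of sibling tips.
In each pair the tips have the same two distinct states.
For $m\le p$, pair $m$ and its parent lie inside epoch $m$ at fixed times.
The last pair is sampled at one fixed time in the oldest epoch, and its parent lies a random time $A\ge1$ earlier.
All remaining nodes precede that parent by fixed amounts, so $T\asymp A$.
Let $V$ be the space of vectors with sum zero, let $U$ be spanned by $\mathbf 1$, and fix $\mu=0$ and $\tau=1$.
Every epoch is a window, so (i) holds.
Condition (ii) holds as well, and $\kappa=p$.

The data are explained by one substitution in each pair, so Lemma~\ref{lem:lower} gives
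\[
L\gtrsim(1\wedge A\theta_{p+1})\prod_{m\le p}(1\wedge\theta_m).
\]
The right side equals one when $u$ is a nonnegative multiple of $\mathbf 1$ and $v$ lies in the simplex
\[
v_1,\dots,v_p\ge0,\qquad v_1+\dots+v_p\le\log A .
\]
The volume of this simplex is proportional to $(\log A)^p$, so $Z\gtrsim\E(\log A)^p$.
Together with Theorem~\ref{thm:gauss}, this shows that the posterior is proper if and only if $\E\{\log(1\vee T)\}^p<\infty$.

\end{document}
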